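\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\dg}{\mathfrak D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ri}{{\rm i}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\const}{\operatorname{const}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for Lipschitz type estimates]{A criterion for Lipschitz type
estimates in Schatten--von Neumann norms for functions of noncommuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\footnotesize
{\bf Abstract.} We describe the functions $f$ on $\R^2$ for which the map
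$(A,B)\mapsto f(A,B)$ on pairs of noncommuting self-adjoint operators is
Lipschitz in the norm of $\bS_p$, $1\le p\le2$. For $1<p\le2$ the answer does
not depend on $p$: the divided differences of $f$ with one node fixed must be
uniformly bounded Schur multipliers. The Lipschitz constant is $O(1/(p-1))$.
We deduce that a square Dini condition on $\nabla f$ is locally sufficient and
cannot be relaxed. For trace class perturbations the singular values of the
increment are $O(n^{-1}\log n)$, and the logarithm cannot be removed. For
$2<p<\infty$ we show that the problem contains, up to the endpoint, that of
describing the completely bounded Schur multipliers of $\bS_p$.

\medskip

{\bf R\'esum\'e.} Nous d\'ecrivons les fonctions $f$ pour lesquelles
l'application $(A,B)\mapsto f(A,B)$ est lipschitzienne dans $\bS_p$,
$1\le p\le2$. Pour $1<p\le2$, la r\'eponse ne d\'epend pas de $p$: les
diff\'erences divis\'ees de $f$ dont un n\oe ud est fix\'e doivent former une
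famille born\'ee de multiplicateurs de Schur.
\par}

\section{\bf Introduction}

This note is concerned with the question of which functions of two noncommuting
self-adjoint operators obey a Lipschitz type estimate. Recall that for bounded
self-adjoint operators $A$ and $B$ with spectral measures $E_A$ and $E_B$, one puts
$$
f(A,B)\df\iint f(x,y)\,dE_A(x)\,dE_B(y).
$$
For matrices this is a finite sum, which makes sense for every $f$. Let
$1\le p\le\infty$, where $\bS_\infty$ carries the operator norm. We denote by
$L_p(f)$ the least $L\in[0,\infty]$ such that
\begin{equation}
\label{Lip}
\|f(A_1,B_1)-f(A_2,B_2)\|_{\bS_p}\le
L\big(\|A_1-A_2\|_{\bS_p}+\|B_1-B_2\|_{\bS_p}\big)
\end{equation}
for self-adjoint matrices of all sizes, and we call $f$ {\it $\bS_p$-Lipschitz}
if $L_p(f)<\infty$. In this case \eqref{Lip} extends to bounded self-adjoint
operators, see Lemma \ref{inf}.

For functions of one operator, a Lipschitz function need not be
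$\bS_1$-Lipschitz (Farforovskaya \cite{F}), whereas functions of the Besov class
$B^1_{\infty,1}(\R)$ are (Peller \cite{Pe1,Pe2}). For $1<p<\infty$ the problem
was settled by Potapov and Sukochev \cite{PS}: all Lipschitz functions are
$\bS_p$-Lipschitz. The best constant has order $p^2/(p-1)$, see \cite{CMPS}, and
at $p=1$ there is a weak type estimate, see \cite{CPSZ}.

For noncommuting pairs, Aleksandrov, Nazarov and Peller \cite{ANP1,ANP2} proved that
$$
L_p(f)\le\const\|f\|_{B^1_{\infty,1}(\R^2)},\qquad 1\le p\le2,
$$
and that this is false for $p>2$. Their estimate was later carried over to
unbounded operators in \cite{AP} and to commutators in \cite{Pe3}, in both cases
under a Besov condition.

We replace the Besov condition by one that is necessary and sufficient. Put
$$
(\dg f)(x_1,x_2,y)\df\frac{f(x_1,y)-f(x_2,y)}{x_1-x_2}\quad(x_1\ne x_2),
\qquad(\dg f)(x,x,y)\df0,
$$
and $f^\flat(x,y)\df\overline{f(y,x)}$. With $\|\cdot\|_\fM$ denoting the norm of
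a Schur multiplier of the space of bounded operators, let
$$
[f]\df\sup_{a\in\R}\,\max\big\{\|(\dg f)(a,\cdot,\cdot)\|_\fM,\
\|(\dg f^\flat)(a,\cdot,\cdot)\|_\fM\big\}.
$$
Our main result, Theorem \ref{main}, states that for every function $f$ on $\R^2$,
\begin{equation}
\label{two}
\frac12\,[f]\le L_p(f)\le\frac{\const}{p-1}\,[f],\qquad1<p\le2.
\end{equation}
If $f$ depends on one variable only, then $[f]$ is its Lipschitz constant. Thus
\eqref{two} is the counterpart of the Potapov--Sukochev theorem for noncommuting
pairs. It implies that all compactly supported functions whose gradient has
modulus of continuity $O(\omega)$ are $\bS_p$-Lipschitz, $1<p\le2$, if and only if
$\int_0^1\omega^2(t)\,dt/t<\infty$. The embedding in $B^1_{\infty,1}$ gives
this under the stronger assumption $\int_0^1\omega(t)\,dt/t<\infty$.

The case $p=2$ of \eqref{two} is essentially dual to the description of
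bilinear Schur multipliers from $\bS_2\times\bS_2$ to $\bS_1$ by Coine, Le Merdy,
Potapov, Sukochev and Tomskova \cite{CLPST}. The main point is that the same
condition suffices for $1<p<2$. It does not suffice for $p=1$, so one cannot
interpolate between $\bS_1$ and $\bS_2$. We show instead that it implies an
estimate of BMO type for the adjoint transformer. For linear Schur multipliers,
BMO estimates were used in \cite{CJSZ} and \cite{CGPT}.

In \S\,2 we express the problem in terms of triple operator integrals. In
\S\,3 we prove the interpolation inequality that we need, and in \S\,4 we
establish \eqref{two}. In \S\,5 we give a criterion for $p=1$ and $p=\infty$ and
find the sharp substitute for the weak type estimate, which fails for pairs. For
$2<p<\infty$ we do not obtain a criterion. We show in \S\,6 that any such
criterion would describe, up to the endpoint, the completely bounded Schur
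multipliers of $\bS_p$.

\section{\bf Triple operator integrals and reduction to matrices}

We write $s_1(X)\ge s_2(X)\ge\cdots$ for the singular values of $X$, $E(x)$ for
$E(\{x\})$, and $uv^*$ for the operator $h\mapsto(h,v)u$. For a function $\Phi$
of two variables, $\|\Phi\|_\fM$ is the supremum of
$\|\{\Phi(x_j,y_l)u_{jl}\}\|$ over all finite sequences $\{x_j\}$, $\{y_l\}$ and
all contractions $\{u_{jl}\}$. By Grothendieck's theorem (see
\cite[Theorem 5.1]{Pi}), it equals the infimum of
$\sup_x\|\xi_x\|\sup_y\|\eta_y\|$ over all representations
$\Phi(x,y)=(\xi_x,\eta_y)$ with vectors in a Hilbert space. It does not change
under complex conjugation or interchange of the variables, and
\begin{equation}
\label{Schur}
\Big\|\sum_{x,y}\Phi(x,y)E_A(x)QE_B(y)\Big\|\le\|\Phi\|_\fM\|Q\|
\end{equation}
for all self-adjoint matrices $A$, $B$ and all $Q$.

\begin{lem}
\label{inf}
If $L=L_p(f)<\infty$, then $f(A,B)$ is defined for all bounded self-adjoint
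operators on a separable Hilbert space, and \eqref{Lip} holds for such operators
whenever $A_1-A_2\in\bS_p$ and $B_1-B_2\in\bS_p$.
\end{lem}

\begin{proof}
Matrices of size one show that $f$ is Lipschitz. Let all spectra lie in
$[-R,R]$. We multiply $f$ by a smooth cutoff in $x$ and expand it in a Fourier
series in $x$ on $[-2R,2R]$. This gives $f(x,y)=\sum_ke_k(x)c_k(y)$ on
$[-R,R]^2$, where $e_k(x)=e^{\ri\pi kx/2R}$, the $c_k$ are continuous, and
$\sup_{|y|\le R}\sum_k(1+k^2)|c_k(y)|^2<\infty$. Hence $f$ is a Schur multiplier
on this square and $f(A,B)=\sum_ke_k(A)c_k(B)$, the sum over $|k|>N$ having norm
$O(N^{-1/2})$ uniformly in $A$ and $B$. Therefore, if finite rank projections
$P_n$ increase to $I$, then $f(P_nAP_n,P_nBP_n)\to f(A,B)$ strongly. It remains
to apply \eqref{Lip} to the compressions and to use the lower semicontinuity of
the $\bS_p$ norm.
\end{proof}

From now on, operators in the proofs act on finite-dimensional spaces. Since
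$f(A,B)^*=f^\flat(B,A)$, we have $L_p(f^\flat)=L_p(f)$, and perturbations of the
second operator reduce to perturbations of the first one. For the latter we have
the formula from \cite{ANP1}
\begin{equation}
\label{toi}
f(A_1,B)-f(A_2,B)=\sum_{x,x',y}(\dg f)(x,x',y)\,
E_{A_1}(x)(A_1-A_2)E_{A_2}(x')E_B(y),
\end{equation}
which follows from
$E_{A_1}(x)(A_1-A_2)E_{A_2}(x')=(x-x')E_{A_1}(x)E_{A_2}(x')$.

In the opposite direction, consider finite real sequences $\{x_i\}$, $\{x'_j\}$,
$\{y_l\}$, repetitions being allowed, such that $x_i\ne x'_j$ for all $i,j$. For
matrices $V=\{v_{ij}\}$ and $U=\{u_{jl}\}$, put
\begin{equation}
\label{W}
W\df\Big\{\sum_j(\dg f)(x_i,x'_j,y_l)\,v_{ij}u_{jl}\Big\}_{i,l}.
\end{equation}

\begin{lem}
\label{test}
Let $\|U\|\le1$. There are a self-adjoint matrix $B$ and a smooth path of
self-adjoint matrices $A(t)$ such that $H=A'(0)$ has the same nonzero singular
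values as $V\oplus V$, the derivative
$\widetilde W=\frac d{dt}f(A(t),B)|_{t=0}$ exists, and
$s_n(\widetilde W)\ge s_n(W)$ for all $n$. In particular,
$\|W\|_{\bS_p}\le2L_p(f)\|V\|_{\bS_p}$.
\end{lem}

\begin{proof}
Since $U$ is a contraction, a space of sufficiently large dimension contains
orthonormal systems $\{e_i\}\cup\{e'_j\}$ and $\{h_l\}$ with $(h_l,e'_j)=u_{jl}$.
Put
$$
A=\sum_ix_ie_ie_i^*+\sum_jx'_je'_j(e'_j)^*,\quad B=\sum_ly_lh_lh_l^*,\quad
K_0=\sum_{i,j}\frac{v_{ij}}{x'_j-x_i}\,e_i(e'_j)^*,
$$
$K=K_0-K_0^*$ and $A(t)=e^{tK}Ae^{-tK}$. Then $H=KA-AK=V_0+V_0^*$, where
$V_0=\sum v_{ij}e_i(e'_j)^*$. The function
$f(A(t),B)=\sum_ye^{tK}f(A,y)e^{-tK}E_B(y)$ is smooth in $t$, and
$\widetilde Wh_l=\big(Kf(A,y_l)-f(A,y_l)K\big)h_l$. It follows that
$\{(\widetilde Wh_l,e_i)\}_{i,l}=W$.
\end{proof}

\section{\bf A BMO type estimate and Schatten--von Neumann norms}

Let $E$ be the spectral measure of a self-adjoint matrix $A$. For an interval
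$J$ with center $a$ and length $|J|>0$, put
$J^\sharp\df\{x:|x-a|\ge\frac32|J|\}$, and let
$$
\|X\|_*\df\sup_J\,\max\big\{\|E(J)XE(J^\sharp)\|,\ \|E(J^\sharp)XE(J)\|\big\}.
$$

\begin{thm}
\label{interp}
Let $S$ be a linear transformer such that for all $Q$,
$$
E(x)(SQ)E(x)=0\quad(x\in\R),\qquad\|SQ\|_{\bS_2}\le\|Q\|_{\bS_2},\qquad
\|SQ\|_*\le2\|Q\|.
$$
Then $\|SQ\|_{\bS_r}\le Cr\|Q\|_{\bS_r}$ for $2\le r<\infty$, where $C$ is an
absolute constant.
\end{thm}

This is a variant of interpolation with noncommutative martingale BMO, see
\cite{M}. We give a direct proof. We pass to martingales by averaging over
grids, an idea used by Petermichl \cite{Pet} for the Hilbert transform.
Filtrations by block diagonal matrices are also applied to Schur multipliers in
\cite{T}. We begin with a good-$\lambda$ inequality. It rests on Cuculescu's
projections \cite{C} and is in the spirit of Jiao, Os\c ekowski and Wu \cite{JOW}.

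Note that for self-adjoint $Y$, the number $\|(Y-\lambda)_+\|_{\bS_2}$ is the
distance in $\bS_2$ from $Y$ to the set $\{Z=Z^*:Z\le\lambda I\}$. In
particular, it is a $1$-Lipschitz function of $Y\in\bS_2$.

\begin{lem}
\label{good}
Let $\cE_0,\dots,\cE_N$ be the trace preserving conditional expectations onto
an increasing sequence of unital $*$-algebras of matrices. Let $Y=Y^*$,
$Y_k=\cE_kY$, $Y_0=0$, $Y_N=Y$, and $\beta>0$. Suppose that
$\cE_k\big((Y-Y_{k-1})^2\big)\le\beta^2I$ for $1\le k\le N$. Then
$$
\|(Y-\lambda)_+\|_{\bS_2}\le\tfrac12\|(Y-\lambda+4\beta)_+\|_{\bS_2},
\qquad\lambda>0.
$$
\end{lem}

\begin{proof}
Put $q_0=I$. Let $\pi_k$ be the spectral projection of $q_{k-1}Y_kq_{k-1}$ for
$(\lambda,\infty)$, and let $q_k=q_{k-1}-\pi_k$. The projections $\pi_k$ and
$q_k$ belong to the $k$th algebra, and
$$
q_kY_kq_k\le\lambda q_k,\qquad\pi_kY_k\pi_k\ge\lambda\pi_k,\qquad
\pi_kY_kq_k=0,\qquad\pi_kY_{k-1}\pi_k\le\lambda\pi_k.
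$$
The last inequality holds because $\pi_k\le q_{k-1}$. From
$$
Y=q_NYq_N+\sum_k(\pi_kY\pi_k+\pi_kYq_k+q_kY\pi_k)
$$
we now obtain $Y\le\lambda I+R$, where
$$
R=\sum_k\big(\pi_k(Y-Y_{k-1})\pi_k+\pi_k(Y-Y_k)q_k+q_k(Y-Y_k)\pi_k\big).
$$
All $3N$ terms of $R$ are mutually orthogonal in $\bS_2$. As
$\pi_k(Y-Y_k)=({\rm id}-\cE_k)\big(\pi_k(Y-Y_{k-1})\big)$, we have
$$
\|\pi_k(Y-Y_k)\|^2_{\bS_2}\le\|\pi_k(Y-Y_{k-1})\|^2_{\bS_2}
=\trace\pi_k\cE_k\big((Y-Y_{k-1})^2\big)\le\beta^2\trace\pi_k.
$$
Thus, with $P=\sum\pi_k$,
$$
\|(Y-\lambda)_+\|_{\bS_2}\le\|R\|_{\bS_2}\le\sqrt3\,\beta(\trace P)^{1/2}.
$$
On the other hand, $\trace PY=\sum\trace\pi_kY_k\ge\lambda\trace P$, and so
$$
4\beta\trace P\le\trace P(Y-\lambda+4\beta)
\le(\trace P)^{1/2}\|(Y-\lambda+4\beta)_+\|_{\bS_2}.
$$
The last two estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
Let $r>2$. Fix $N$ such that $3^N$ exceeds the diameter of the spectrum of $A$.
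For $\rho\in[1,3)$ and $\tau\in[0,3^N\rho)$, consider the grid
$\cD=\{\cD_k\}_{k\le N}$, where $\cD_k$ consists of the intervals
$\tau+3^k\rho\,[j,j+1)$, $j\in\Z$. Denote by $J_-$ and $J_+$ the left and the
right thirds of $J$. For $X=X^*$, put
$$
X^\cD\df\sum_{k\le N}d_k,\qquad
d_k\df\sum_{J\in\cD_k}\big(E(J_-)XE(J_+)+E(J_+)XE(J_-)\big).
$$
The matrix $X^\cD$ is obtained from $X$ by deleting some of the blocks
$E(x)XE(x')$, and so $\|X^\cD\|_{\bS_2}\le\|X\|_{\bS_2}$.

\medskip

{\it Step 1. The matrix $Y=X^\cD$ satisfies the hypotheses of Lemma \ref{good}
for every positive $\beta\ge\sqrt2\,\|X\|_*$.}
Let $\cE_kZ=\sum_{J\in\cD_k}E(J)ZE(J)$. Then $\cE_kd_k=d_k$ and
$\cE_{k-1}d_k=0$, so that $Y_k=\sum_{j\le k}d_j$. We start the filtration at a
level at which the eigenvalues of $A$ lie in distinct intervals; there $Y_k=0$.

Let $J\in\cD_k$. Since $J_\mp\subset(J_\pm)^\sharp$, we have
$\|d_kE(J)\|\le\|X\|_*$. Next, $\sum_{j>k}d_jE(J)=E(\Delta)XE(J)$, where $\Delta$
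is the disjoint union of the intervals $K_\mp$ over all grid intervals $K$ with
$J\subset K_\pm$. Each of these is at distance at least $|K|/3\ge|J|$ from $J$.
Hence $\Delta\subset J^\sharp$ and $\|E(\Delta)XE(J)\|\le\|X\|_*$. The two
operators have orthogonal ranges, and therefore
$$
\big\|\cE_k\big((Y-Y_{k-1})^2\big)\big\|
=\max_{J\in\cD_k}\|(Y-Y_{k-1})E(J)\|^2\le2\|X\|_*^2.
$$

{\it Step 2. If $X$ is the real or the imaginary part of $SQ$, then
$\|X^\cD\|_{\bS_r}\le24r\|Q\|_{\bS_r}$.}
Put $Y=X^\cD$, $\varepsilon=1/(12r)$, and
$$
g(\lambda)=\|(Y-\lambda)_+\|_{\bS_2},\qquad
h(\lambda)=\|(|Q|-\lambda)_+\|_{\bS_2}.
$$
Given $\lambda>0$, truncate the singular values of $Q$ to get $Q=Q'+Q''$ with
$\|Q'\|\le\varepsilon\lambda$ and $\|Q''\|_{\bS_2}=h(\varepsilon\lambda)$.
Accordingly, $Y=Y'+Y''$. Here $\|Y''\|_{\bS_2}\le h(\varepsilon\lambda)$, and by
Step 1, Lemma \ref{good} applies to $Y'$ with $\beta=3\varepsilon\lambda$.
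Passing from $Y$ to $Y'$ and back, we obtain
$$
g(\lambda)\le\tfrac12\,g\big((1-1/r)\lambda\big)+\tfrac32\,h(\varepsilon\lambda).
$$
We take norms in $L^2((0,\infty),\lambda^{r-3}d\lambda)$. The norms of $g$ and
$h$ are $c_r\|Y_+\|_{\bS_r}^{r/2}$ and $c_r\|Q\|_{\bS_r}^{r/2}$, where
$c_r^2=\int_0^1(1-\lambda)^2\lambda^{r-3}d\lambda<\infty$. The substitution
$\lambda\mapsto\delta\lambda$ multiplies the norm by $\delta^{1-r/2}$. Since
$(1-1/r)^{1-r/2}\le\sqrt e<5/3$, it follows that
$$
\|Y_+\|_{\bS_r}^{r/2}\le9\varepsilon^{1-r/2}\|Q\|_{\bS_r}^{r/2}
\le\varepsilon^{-r/2}\|Q\|_{\bS_r}^{r/2}.
$$
Thus $\|Y_+\|_{\bS_r}\le12r\|Q\|_{\bS_r}$. To estimate $Y_-$, replace $Q$ by $-Q$.

\medskip

{\it Step 3. Averaging.} Let $x<x'$ be eigenvalues of $A$ and let $t=x'-x$.
Suppose that $\tau$ is uniformly distributed on $[0,3^N\rho)$. The probability
that $x\in J_-$ and $x'\in J_+$ for some $J\in\cD_k$ equals
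$\theta(t/(3^k\rho))$, where $\theta(u)=(\frac13-|u-\frac23|)_+$. Since
$t\le3^N$,
$$
\int_1^3\sum_{k\le N}\theta\Big(\frac t{3^k\rho}\Big)\frac{d\rho}\rho
=\int_{1/3}^1\theta(u)\frac{du}u\df c_0>0.
$$
The diagonal blocks of the matrix $X$ from Step 2 vanish. Hence
$X=c_0^{-1}\int_1^3\mathbb E_\tau X^\cD\,d\rho/\rho$, and the result follows
from Step 2.
\end{proof}

\section{\bf Lipschitz type estimates in $\bS_p$ with $1<p\le2$}

The following theorem is the main result of the note.

\begin{thm}
\label{main}
For a function $f$ on $\R^2$ the following are equivalent:

{\em(i)} $[f]<\infty$;

{\em(ii)} $f$ is $\bS_p$-Lipschitz for every $p\in(1,2]$;

{\em(iii)} $f$ is $\bS_p$-Lipschitz for some $p\in(1,2]$;

{\em(iv)} there is a number $L$ such that for all self-adjoint matrices,
$$
\|f(A_1,B_1)-f(A_2,B_2)\|\le L\big(\|A_1-A_2\|_{\bS_1}+\|B_1-B_2\|_{\bS_1}\big).
$$
Moreover, $[f]\le2L_p(f)$ for all $p\in[1,\infty]$. If {\em(i)} holds and
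$1<p\le2$, then
$$
\|f(A_1,B_1)-f(A_2,B_2)\|_{\bS_p}\le\frac{C\,[f]}{p-1}
\big(\|A_1-A_2\|_{\bS_p}+\|B_1-B_2\|_{\bS_p}\big)
$$
for all bounded self-adjoint operators with $A_1-A_2,\,B_1-B_2\in\bS_p$. Here
$C$ is an absolute constant.
\end{thm}

\begin{proof}
Clearly, (ii) implies (iii), and an $\bS_p$-Lipschitz function satisfies (iv)
with $L=L_p(f)$. Assume (iv). We apply Lemma \ref{test} with a single point
$x_1=a$. Then $V$ is an arbitrary row, $W=V\{(\dg f)(a,x'_j,y_l)u_{jl}\}$, and
$$
\|W\|\le\|\widetilde W\|\le L\|H\|_{\bS_1}=2L\|V\|.
$$
Hence $\|(\dg f)(a,\cdot,\cdot)\|_\fM\le2L$. The same applies to $f^\flat$, and
so $[f]\le2L$.

It remains to prove the last inequality. Let $[f]\le1$. For self-adjoint
matrices $A$ and $B$, put $E=E_A$ and
$$
TV\df\sum_{x,x',y}(\dg f)(x,x',y)\,E(x)VE(x')E_B(y).
$$
If we take $A_1\oplus A_2$ and $B\oplus B$ for these matrices and put $A_1-A_2$
in the upper right corner of $V$ and zeros elsewhere, then $TV$ has the operator
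\eqref{toi} in that corner. In view of \S\,2, it is therefore enough to show that
the norm of $T$ on $\bS_p$ is at most $\const\cdot p'$, where $p'=p/(p-1)$.

The adjoint of $T$ with respect to the inner product of $\bS_2$ is
$$
SQ=\sum_{x,x'}E(x)\,Q\,\Gamma(x,x')E(x'),\qquad
\Gamma(x,x')\df\sum_y\overline{(\dg f)(x,x',y)}\,E_B(y).
$$
Let us verify the hypotheses of Theorem \ref{interp}. The diagonal blocks of $SQ$
vanish. For $a\in\R$, put
$$
M_a\df\sum_x\Gamma(a,x)E(x),\qquad Q_a\df\sum_xE(x)\,Q\,\Gamma(a,x).
$$
Both are double operator integrals with symbol
$\overline{(\dg f)(a,\cdot,\cdot)}$, the spectral measures being taken in
opposite orders. By \eqref{Schur},
$$
\|M_a\|\le1\quad\mbox{and}\quad\|Q_a\|\le\|Q\|.
$$
Since $E(x)(SQ)=E(x)QM_x$, we get
$$
\|SQ\|_{\bS_2}^2=\sum_x\|E(x)QM_x\|_{\bS_2}^2\le\|Q\|_{\bS_2}^2.
$$

Now let $J$ be an interval with center $a$. For $x\in J$ and $x'\in J^\sharp$,
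put $z=(x-a)/(x'-a)$. Then $|z|\le1/3$ and
$$
\Gamma(x,x')=\frac{(x-a)\Gamma(a,x)-(x'-a)\Gamma(a,x')}{x-x'}
=\sum_{k\ge0}z^k\,\Gamma(a,x')-\sum_{k\ge1}z^k\,\Gamma(a,x).
$$
Let $F=\sum_{x\in J}(x-a)E(x)$ and $G=\sum_{x'\in J^\sharp}(x'-a)^{-1}E(x')$.
We have $\|F\|\,\|G\|\le1/3$ and
$$
E(J)(SQ)E(J^\sharp)=E(J)\Big(\sum_{k\ge0}F^kQM_aG^k-\sum_{k\ge1}F^kQ_aG^k\Big)
E(J^\sharp).
$$
The norm of this operator is at most $(\frac32+\frac12)\|Q\|$. As
$\Gamma(x,x')=\Gamma(x',x)$, the same expansion gives
$$
E(J^\sharp)(SQ)E(J)=E(J^\sharp)\Big(\sum_{k\ge0}G^kQ_aF^k
-\sum_{k\ge1}G^kQM_aF^k\Big)E(J).
$$
Thus $\|SQ\|_*\le2\|Q\|$. Theorem \ref{interp} with $r=p'$ completes the proof.
\end{proof}

By the theorem of \cite{ANP1} and the inequality $[f]\le2L_p(f)$, condition (i)
holds on $B^1_{\infty,1}(\R^2)$. The next lemma allows us to verify it for other
functions.

\begin{lem}
\label{suff}
Let $f$ be Lipschitz, $a\in\R$, $\delta\ge0$, and let $c$ be a bounded function on
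$\R$. Put $g(t,y)=\partial_1f(t,y)-c(y)\mathbf 1_{(a-\delta,a+\delta)}(t)$. Then
$$
\|(\dg f)(a,\cdot,\cdot)\|_\fM\le\sup|c|+
\sup_y\Big(\int_\R\frac{|g(t,y)|^2}{|t-a|}\,dt\Big)^{1/2}.
$$
\end{lem}

\begin{proof}
For $x\ne a$, let $\xi_x(t)=|t-a|^{1/2}/|x-a|$ if $t$ lies between $a$ and $x$,
and $\xi_x(t)=0$ otherwise. Then $\|\xi_x\|_{L^2}\le1$ and
$$
(\dg f)(a,x,y)=c(y)\min\Big\{1,\frac\delta{|x-a|}\Big\}
+\int_\R\xi_x(t)\,\frac{g(t,y)}{|t-a|^{1/2}}\,dt.
$$
The first term is a product of a function of $x$ and a function of $y$, and the
second is an inner product in $L^2(\R)$.
\end{proof}

Let $\omega$ be a modulus of continuity, i.e., a continuous nondecreasing
subadditive function on $[0,\infty)$ with $\omega(0)=0$. Denote by
$C_c^{1,\omega}$ the class of compactly supported $f\in C^1(\R^2)$ such that
$|\nabla f(z)-\nabla f(w)|\le\const\omega(|z-w|)$. Here and in \S\,5, $\varphi$
is a real smooth function with compact support in $(1/2,2)$ and $\varphi(1)=1$.

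\begin{thm}
\label{Dini}
Let $1<p\le2$. Every function in $C_c^{1,\omega}$ is $\bS_p$-Lipschitz if and
only if
$$
\int_0^1\frac{\omega^2(t)}t\,dt<\infty.
$$
\end{thm}

\begin{proof}
Suppose that the integral converges. We apply Lemma \ref{suff} with $\delta=1$
and $c(y)=\partial_1f(a,y)$. For $|t-a|<1$ we have
$|g(t,y)|\le\const\omega(|t-a|)$, and the remaining part of the integral is at
most $\int|\partial_1f(t,y)|^2dt\le\const$. The same holds for $f^\flat$, and so
$[f]<\infty$.

Suppose that it diverges. Then $\sum_{k\ge1}\omega_k^2=\infty$, where
$\omega_k=\omega(4^{-k})$. Take a smooth compactly supported function $\chi$
equal to $1$ on $[0,2\pi]$ and put
$$
f=\sum_{k\ge1}g_k,\qquad
g_k(x,y)=4^{-k}\omega_k\,\varphi(4^kx)\,e^{\ri4^ky}\chi(y).
$$
The $g_k$ have disjoint supports and tend to zero in $C^1$. Furthermore,
$$
|\nabla g_k(z)-\nabla g_k(w)|\le\const\omega_k\min\{1,4^k|z-w|\}
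\le\const\omega(|z-w|),
$$
because $\omega(s)/s\le2\omega(t)/t$ for $t\le s$. For given $z$ and $w$ at most
two indices $k$ contribute, and so $f\in C_c^{1,\omega}$. Let $N>4^n$ and
$y_l=2\pi l/N$, $1\le l\le N$. The matrix with entries
$u_{kl}=N^{-1/2}e^{-\ri4^ky_l}$, $1\le k\le n$, has orthonormal rows, and
$(\dg f)(0,4^{-k},y_l)u_{kl}=N^{-1/2}\omega_k$. Hence
$[f]^2\ge\sum_{k\le n}\omega_k^2$ for every $n$, and $[f]=\infty$.
\end{proof}

\section{\bf Trace class perturbations}

We first observe that for $p=1$ the tensor product condition used in
\cite{ANP1,ANP2} is also necessary. For a function $\Theta$ on a product of
three finite sets, the {\it Haagerup norm} is the infimum of
$\sup\|\alpha\|_{\ell^2}\sup\|\beta\|\sup\|\gamma\|_{\ell^2}$ over all
representations $\Theta(r,s,t)=\sum_{j,k}\alpha_j(r)\beta_{jk}(s)\gamma_k(t)$,
where $\|\beta\|$ is the operator norm. By \cite[\S\,3]{JTT}, it equals the least
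$C$ such that
\begin{equation}
\label{Haag}
\Big\|\Big\{\sum_j\Theta(r_i,s_j,t_l)a_{ij}b_{jl}\Big\}_{i,l}\Big\|
\le C\,\|\{a_{ij}\}\|\,\|\{b_{jl}\}\|
\end{equation}
for all matrices and all finite sequences of points, repetitions being allowed.
The {\it Haagerup-like norm of the first kind} of $\Psi(x_1,x_2,y)$ is the
Haagerup norm of $(x_2,y,x_1)\mapsto\Psi(x_1,x_2,y)$.

\begin{thm}
\label{ends}
A function $f$ is $\bS_1$-Lipschitz if and only if the restrictions of $\dg f$
and $\dg f^\flat$ to finite sets $\mathcal X_1\times\mathcal X_2\times\mathcal Y$
with $\mathcal X_1\cap\mathcal X_2=\varnothing$ have uniformly bounded
Haagerup-like norms of the first kind. It is $\bS_\infty$-Lipschitz if and only
if they have uniformly bounded Haagerup norms.
\end{thm}

\begin{proof}
For $W$ given by \eqref{W} and $Q=\{q_{li}\}$, we have
$$
\trace WQ=\sum_{i,j,l}(\dg f)(x_i,x'_j,y_l)v_{ij}u_{jl}q_{li}.
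$$
By \eqref{Haag} and duality, the two suprema for $\dg f$ are the best constants
in the inequality $\|W\|_{\bS_p}\le C\|V\|_{\bS_p}\|U\|$ for $p=1$ and
$p=\infty$, respectively. Necessity now follows from Lemma \ref{test}.
Conversely, if $A_1$ and $A_2$ have disjoint spectra, then in the eigenbases of
$A_1$, $A_2$ and $B$ the operator \eqref{toi} has the form \eqref{W}, where $V$ is
the matrix of $A_1-A_2$ and $U$ is unitary. In general, we replace $A_2$ by
$A_2+\varepsilon I$ and let $\varepsilon\to0$. This is legitimate because $\dg f$
is bounded.
\end{proof}

Under the weaker assumption $[f]<\infty$ one loses a logarithm.

\begin{thm}
\label{log}
Let $[f]<\infty$ and let $A_1,A_2,B_1,B_2$ be bounded self-adjoint operators with
$A_1-A_2,\,B_1-B_2\in\bS_1$. Then for all $n\ge1$,
$$
\sum_{j=1}^ns_j\big(f(A_1,B_1)-f(A_2,B_2)\big)\le
\const[f]\log(n+1)\big(\|A_1-A_2\|_{\bS_1}+\|B_1-B_2\|_{\bS_1}\big).
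$$
\end{thm}

\begin{proof}
We have $\sum_{j\le n}s_j(X)\le n^{1/p'}\|X\|_{\bS_p}$. Apply Theorem \ref{main}
with $p'=2+\log n$.
\end{proof}

In particular, the $n$th singular value is $O(n^{-1}\log n)$. For Lipschitz
functions of one operator it is $O(n^{-1})$, see \cite{CPSZ}. For pairs the
logarithm is unavoidable, as is shown by the function
$$
f_0(x,y)\df\sum_{k\in\Z}4^k\varphi(4^{-k}x)\varphi(4^{-k}y).
$$

\begin{thm}
\label{sharp}
We have $[f_0]<\infty$. For every $n\ge1$ there are self-adjoint matrices $A_1$,
$A_2$, $B$ such that $\rank(A_1-A_2)=2$ and
$$
s_n\big(f_0(A_1,B)-f_0(A_2,B)\big)\ge\frac{\log(n+1)}{4\pi n}\,
\|A_1-A_2\|_{\bS_1}.
$$
Consequently, $L_1(f_0)=\infty$, and $L_p(f_0)$ has order $1/(p-1)$ for $1<p\le2$.
\end{thm}

\begin{proof}
The function $f_0=f_0^\flat$ is Lipschitz. For fixed $y$, at most one term of the
series is nonzero. Hence
$$
|\partial_1f_0(t,y)|\le C,\qquad|\partial_1^2f_0(t,y)|\le\frac C{|t|},\qquad
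\int_\R|\partial_1f_0(t,y)|^2\frac{dt}{|t|}\le C.
$$
We apply Lemma \ref{suff} with $\delta=|a|/2$ and $c(y)=\partial_1f_0(a,y)$. If
$|t-a|<\delta$, then $|g(t,y)|\le2C|t-a|/|a|$. Otherwise $|t-a|\ge|t|/3$. It
follows that $[f_0]<\infty$.

Let $i,j,l$ run from $1$ to $2n$ and let $R$ be a large power of $2$. In
\eqref{W} we take
$$
x_i=y_i=R^{2i},\qquad x'_j=-R^{2j-1},\qquad v_{ij}=\frac1{2n},\qquad
u_{jl}=\frac1{\pi(l-j+1/2)}.
$$
The matrix $V$ has rank one and norm one. The matrix $U$ is a contraction, since
the numbers $1/(\pi(d+1/2))$, $d\in\Z$, are the Fourier coefficients of the
unimodular function $\ri e^{-\ri t/2}$ on $(0,2\pi)$. We have
$(\dg f_0)(x_i,x'_j,y_l)=\delta_{il}\,x_i/(x_i-x'_j)$. As $R\to\infty$, the
quotient tends to $1$ for $j\le i$ and to $0$ for $j>i$. So $W$ is diagonal, and
its $i$th entry tends to
$$
\frac1{2\pi n}\sum_{d=0}^{i-1}\frac1{d+1/2}>\frac{\log(i+1)}{2\pi n}.
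$$
Thus $s_n(W)>\log(n+1)/(2\pi n)$ for large $R$. Let $A(t)$, $B$ and $H$ be given
by Lemma \ref{test}. Then $\rank H=2$ and $\|H\|_{\bS_1}=2$. Since $f_0$ is
$\bS_2$-Lipschitz, $f_0(A(0)+tH,B)-f_0(A(t),B)=O(t^2)$. We may therefore take
$A_1=A(0)+tH$ and $A_2=A(0)$ with small $t>0$.

It follows that $L_p(f_0)\ge(4\pi)^{-1}n^{-1/p'}\log(n+1)$ for all $n$. For $p=1$
we let $n\to\infty$. For $p>1$ we take $n=\lfloor e^{p'}\rfloor$ and obtain
$L_p(f_0)\ge p'/(4\pi e)$.
\end{proof}

\section{\bf Lipschitz type estimates in $\bS_p$ with $p>2$}

For $p>2$ the condition $[f]<\infty$ is still necessary, but by \cite{ANP1} it is
not sufficient. We conclude by showing that in this range the problem is of a
different nature.

A bounded matrix $m=\{m_{jk}\}_{j,k\in\Z}$ is a {\it completely bounded Schur
multiplier of $\bS_p$} if
$$
\Big\|\sum_{j,k}m_{jk}P_jQR_k\Big\|_{\bS_p}\le\const\|Q\|_{\bS_p}
$$
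for all finite matrices $Q$ and all families $\{P_j\}$, $\{R_k\}$ of mutually
orthogonal projections with $\sum P_j=I$, $\sum R_k=I$. Let $\psi$ be a smooth
function supported in $[-1/4,1/4]$ with $0\le\psi\le\psi(0)=1$. Put
$\psi_j=\psi(\cdot-j)$ and
$$
f_m(x,y)\df\sum_{j,k}m_{jk}\psi_j(x)\psi_k(y).
$$
This function is bounded together with all its derivatives, and so
$f_m\in B^1_{\infty,1}(\R^2)$.

\begin{thm}
\label{big}
Let $2<p<\infty$.

{\em(i)} If $m$ is a completely bounded Schur multiplier of $\bS_p$, then $f_m$
is $\bS_p$-Lipschitz.

{\em(ii)} If $f_m$ is $\bS_p$-Lipschitz, then $m$ is a completely bounded Schur
multiplier of $\bS_q$ for all $q\in[2,p)$.
\end{thm}

\begin{proof}
(i) Since $f_m^\flat=f_{m^*}$, it suffices to perturb the first operator. Put
$Y_j=(A_1-j+\ri)\big(\psi_j(A_1)-\psi_j(A_2)\big)$; only finitely many $Y_j$ are
nonzero. Then
$$
f_m(A_1,B)-f_m(A_2,B)=\sum_j(A_1-j+\ri)^{-1}\sum_km_{jk}Y_j\psi_k(B).
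$$
The norm of the row $\{(A_1-j+\ri)^{-1}\}_j$ is bounded by an absolute constant.
Let $Y$ be the column $\{Y_j\}_j$. The column of the inner sums is the result of
applying $m$ to $Y\sum_k\psi_k(B)$, with $R_k=E_B([k-\frac12,k+\frac12))$. So we
only have to estimate $\|Y\|_{\bS_p}$. The matrix $Y^*Y$ is the average of
$|\sum\varepsilon_jY_j|^2$ over all choices of signs, whence
$\|Y\|_{\bS_p}\le\max_\varepsilon\|\sum\varepsilon_jY_j\|_{\bS_p}$. Finally,
$$
\sum_j\varepsilon_jY_j=g(A_1)-g(A_2)-(A_1-A_2)\sum_j\varepsilon_j\psi_j(A_2),
$$
where the functions $g(x)=\sum_j\varepsilon_j(x-j+\ri)\psi_j(x)$ are Lipschitz
uniformly in the signs. By the Potapov--Sukochev theorem, the right-hand side
has $\bS_p$ norm at most $\const\|A_1-A_2\|_{\bS_p}$.

(ii) Let $L=L_p(f_m)$ and $\alpha=1/2-1/p$. We may assume that $\{P_j\}$ and
$\{R_k\}$ act on the same space. Put $B=\sum kR_k$ and $G_j=\sum_km_{jk}R_k$,
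where $j$ ranges over the finitely many indices with $P_j\ne0$. We have to
estimate the transformer $T_mQ=\sum_jP_jQG_j$.

Let $Z$ be an orthogonal projection of rank $d$. Choose successively a unit
vector $h_\nu$ orthogonal to $h_1,\dots,h_{\nu-1}$ and an index $j_\nu$ so as to
maximize $\lambda_\nu=\|ZG_{j_\nu}^*h_\nu\|$. This produces an orthonormal basis,
and the $\lambda_\nu$ do not increase. For
$A_1=\sum_{\nu\le n}j_\nu h_\nu h_\nu^*$ and
$A_2=A_1+\frac12\sum_{\nu\le n}h_\nu h_\nu^*$, we have
$$
f_m(A_1,B)-f_m(A_2,B)=\sum_{\nu\le n}h_\nu h_\nu^*G_{j_\nu}.
$$
By H\"older's inequality,
$$
\sqrt n\,\lambda_n\le\Big\|\sum_{\nu\le n}h_\nu h_\nu^*G_{j_\nu}Z\Big\|_{\bS_2}
\le Ln^{1/p}d^\alpha,\quad\mbox{and so}\quad\lambda_n\le L(d/n)^\alpha.
$$
Let $\Pi_s$, $s\ge0$, be the projection onto the span of the $h_\nu$ with
$2^s\le\nu<2^{s+1}$. By maximality, $\|\Pi_sG_jZ\|\le L(d/2^s)^\alpha$ for all
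$j$. If $Q$ is a contraction of rank $n$, then
$$
\|(T_mQ)Z\|_{\bS_2}\le\sum_s\Big(\sum_j\|P_jQ\Pi_sG_jZ\|_{\bS_2}^2\Big)^{1/2}
\le Ld^\alpha\sum_s2^{-s\alpha}\min\{2^s,n\}^{1/2},
$$
which is at most $C_pLd^\alpha n^{1/p}$. Taking for $Z$ the projection onto the
first $d$ right singular vectors of $T_mQ$, we get
$s_d(T_mQ)\le C_pL(n/d)^{1/p}$. Thus $T_m$ is bounded from the Schatten--Lorentz
class $\bS_{p,1}$ to $\bS_{p,\infty}$ uniformly in $\{P_j\}$ and $\{R_k\}$. Its
norm on $\bS_2$ is at most $\sup|m_{jk}|$. The assertion follows by real
interpolation, since
$(\bS_2,\bS_{p,1})_{\theta,q}=(\bS_2,\bS_{p,\infty})_{\theta,q}=\bS_q$ for
$1/q=(1-\theta)/2+\theta/p$, $0<\theta<1$.
\end{proof}

\begin{thebibliography}{CLPST}

\bibitem[ANP1]{ANP1} A.B. Aleksandrov, F.L. Nazarov and V.V. Peller,
{\em Triple operator integrals in Schatten--von Neumann norms and functions of
perturbed noncommuting operators}, arXiv:1504.01189.

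\bibitem[ANP2]{ANP2} A.B. Aleksandrov, F.L. Nazarov and V.V. Peller,
{\em Functions of noncommuting self-adjoint operators under perturbation and
estimates of triple operator integrals}, Adv. Math. {\bf295} (2016), 1--52.

\bibitem[AP]{AP} A.B. Aleksandrov and V.V. Peller, {\em Functions of pairs of
unbounded noncommuting self-adjoint operators under perturbation},
arXiv:2207.02983.

\bibitem[CJSZ]{CJSZ} M. Caspers, M. Junge, F. Sukochev and D. Zanin,
{\em BMO-estimates for non-commutative vector valued Lipschitz functions},
J. Funct. Anal. {\bf278} (2020).

\bibitem[CMPS]{CMPS} M. Caspers, S. Montgomery-Smith, D. Potapov and F. Sukochev,
{\em The best constants for operator Lipschitz functions on Schatten classes},
J. Funct. Anal. {\bf267} (2014), 3557--3579.

\bibitem[CPSZ]{CPSZ} M. Caspers, D. Potapov, F. Sukochev and D. Zanin,
{\em Weak type commutator and Lipschitz estimates: resolution of the
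Nazarov--Peller conjecture}, Amer. J. Math. {\bf141} (2019), 593--610.

\bibitem[CLPST]{CLPST} C. Coine, C. Le Merdy, D. Potapov, F. Sukochev and
A. Tomskova, {\em Resolution of Peller's problem concerning
Koplienko--Neidhardt trace formulae}, arXiv:1504.03843.

\bibitem[CGPT]{CGPT} J.M. Conde-Alonso, A.M. Gonz\'alez-P\'erez, J. Parcet and
E. Tablate, {\em Schur multipliers in Schatten--von Neumann classes},
Ann. of Math. {\bf198} (2023), 1229--1260.

\bibitem[C]{C} I. Cuculescu, {\em Martingales on von Neumann algebras},
J. Multivariate Anal. {\bf1} (1971), 17--27.

\bibitem[F]{F} Yu.B. Farforovskaya, {\em An example of a Lipschitzian function of
selfadjoint operators that yields a nonnuclear increase under a nuclear
perturbation}, Zap. Nauchn. Sem. LOMI {\bf30} (1972), 146--153.

\bibitem[JOW]{JOW} Y. Jiao, A. Os\c ekowski and L. Wu, {\em Noncommutative
good-$\lambda$ inequalities}, arXiv:1805.07057.

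\bibitem[JTT]{JTT} K. Juschenko, I.G. Todorov and L. Turowska,
{\em Multidimensional operator multipliers}, Trans. Amer. Math. Soc. {\bf361}
(2009), 4683--4720.

\bibitem[M]{M} M. Musat, {\em Interpolation between non-commutative BMO and
non-commutative $L_p$-spaces}, J. Funct. Anal. {\bf202} (2003), 195--225.

\bibitem[Pe1]{Pe1} V.V. Peller, {\em Hankel operators in the perturbation theory
of unitary and self-adjoint operators}, Funct. Anal. Appl. {\bf19} (1985),
111--123.

\bibitem[Pe2]{Pe2} V.V. Peller, {\em Hankel operators in the perturbation theory
of unbounded self-adjoint operators}, in: Analysis and partial differential
equations, Dekker, New York, 1990, 529--544.

\bibitem[Pe3]{Pe3} V.V. Peller, {\em Commutator estimates for functions of
noncommuting self-adjoint operators}, arXiv:2608.16731.

\bibitem[Pet]{Pet} S. Petermichl, {\em Dyadic shifts and a logarithmic estimate
for Hankel operators with matrix symbol}, C. R. Acad. Sci. Paris {\bf330} (2000),
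455--460.

\bibitem[Pi]{Pi} G. Pisier, {\em Similarity problems and completely bounded
maps}, 2nd ed., Lecture Notes in Math. {\bf1618}, Springer, Berlin, 2001.

\bibitem[PS]{PS} D. Potapov and F. Sukochev, {\em Operator-Lipschitz functions in
Schatten--von Neumann classes}, Acta Math. {\bf207} (2011), 375--389.

\bibitem[T]{T} Y. Tian, {\em Weak $(1,1)$ Schur multipliers and the
H\"ormander--Mikhlin--Schur theorem}, arXiv:2610.20339.

\end{thebibliography}

\end{document}
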